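\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Lat}{\mathbb{L}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\MP}{\sA^{\Tor}}
\newcommand{\ISP}{{}^*\!\sA^{\Tor}}
\newcommand{\vs}{\varsigma}
\newcommand{\dd}{d_{\triangle}}
\newcommand{\sss}[1]{\medskip\noindent\textsc{#1:}\ }

\title{Generic Injectivity of Cellular Automata\\ on Quasisturmian Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coding a torus rotation through a finite partition produces a \emph{quasisturmian} (QS) system. Pivato's generic injectivity theorem says that, for a dense $G_\delta$ set of partitions, a cellular automaton (CA) is constant or injective on this system. We derive it from one construction: paint the torus with translates of a small cube, so that the cube can still be located after the CA has acted. One $G_\delta$ set serves all CA, and every nonconstant CA is injective on the QS shifts of a dense set of open partitions. We also correct a reversed inclusion in the original statement.

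\medskip
{\footnotesize\noindent
\textbf{MSC:} 37B15 (primary), 37B10 (secondary)\\
\textbf{Keywords:} Cellular automata, quasisturmian, marker, Baire category.}
\end{abstract}

Fix a finite alphabet $\sA$ with at least two letters, and put $\Lat=\mathbb{Z}^D$, where $D\geq1$. A \emph{cellular automaton} (CA) is a map $\Phi:\sA^\Lat\to\sA^\Lat$ of the form $\Phi(x)_\ell=\phi([x_{\ell+b}]_{b\in B})$, where the \emph{neighbourhood} $B\subset\Lat$ is finite and nonempty, and $\phi:\sA^B\to\sA$ is the \emph{local map}. These are exactly the continuous shift-commuting maps \cite{Hedlund}, and there are countably many of them.

Hof and Knill \cite{HofKnill} asked whether a CA is injective on the coding of a circle rotation. For Sturmian shifts, every nontrivial subshift factor map is injective \cite{Durand,KupsaStarosta}. For general torus rotations, Pivato \cite[Theorem 6.1]{Pivato} gave a generic answer. His argument uses the symmetry groups of partitions, a factor map onto the torus, `totally simple' Boolean algebras, and `primitive' partitions obtained by corrugating dyadic cubes. We know of no other proof.

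We avoid all of these by building an inverse CA directly, for a dense set of partitions. The only tools are compactness, the Lebesgue density theorem, the Borel--Cantelli lemma and Baire's theorem. Several ideas are borrowed. Painting a word onto translates of a set comes from the Rokhlin cities of \cite[\S7]{Pivato}. Marker coding goes back to Krieger \cite{Krieger}. The closest work to our Proposition \ref{decode} is that of MacDonald \cite{MacDonald}, who embeds $\mathbb{Z}$-subshifts using markers which remain recognizable after a given block code. Translating local derivability into Boolean operations on windows is familiar from \cite{BSJ}. Obtaining a $G_\delta$ set from approximate decoders is the method of Burton and Rothstein \cite{BR}; see also \cite{Weiss}.

In \S\ref{S:prelim} we fix notation, and \S\ref{S:paint} describes the painting. In \S\ref{S:inject} we prove the theorem (Theorem \ref{main}). Two points about its statement are explained in \S\ref{S:scope}, which the proof does not use. First, the invariance clause is printed backwards in \cite{Pivato}, and is false in that form; we prove the inclusion that the construction there actually gives. Second, the topological dichotomy, part (b), fails for the set constructed in \cite{Pivato}. Our invariant set satisfies (b) because its open members are trivial, so we add a part (c), which enlarges it to a $G_\delta$ set containing densely many open partitions that satisfy (b).

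\section{Preliminaries and Notation}\label{S:prelim}

\sss{Rotations}
Let $\Tor=\mathbb{R}^K/\mathbb{Z}^K$, with Lebesgue measure $\lambda$ and the supremum metric. Let $U_\delta$ be the open ball (a cube) of radius $\delta$ about $0$. As in \cite{Pivato}, we fix a monomorphism $\Lat\to\Tor$ with dense image. We identify $\Lat$ with this image, so that $\Lat$ acts by $\vs^\ell(t)=t+\ell$. For each $n\geq1$ the subgroup $n\Lat$ is dense, because $n\Tor=\Tor$. Compactness then gives:
\begin{equation}\label{cover}
\begin{array}{c}
\text{if $V\subset\Tor$ is open and nonempty, there is a finite $F\subset n\Lat$}\\
\text{such that $t+F$ meets $V$ for every $t\in\Tor$.}
\end{array}
\end{equation}

\sss{Partitions}
A \emph{partition} is a Borel function $\sP:\Tor\to\sA$, and its \emph{cells} are the sets $\sP^{-1}\{a\}$. It is \emph{trivial} if it is a.e.\ constant. Let $\MP$ be the space of partitions modulo null sets, with the symmetric difference metric
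\[
\dd(\sP,\sQ)\ =\ 2\,\lambda[\sP\neq\sQ].
\]
This space is complete: by Borel--Cantelli, a sequence with summable steps is eventually constant at almost every point.

A partition is \emph{open} if it has a representative which is locally constant on an open set $\sP_*\subset\Tor$ of full measure. We always use such a representative. Given any $\sP$, assign to each dyadic cube of side $2^{-n}$ a letter that is most frequent on it. By the Lebesgue density theorem, the resulting partitions converge to $\sP$ a.e. Thus $\MP$ is separable, and open partitions are dense in it.

\sss{Quasisturmian systems}
The \emph{trajectory} of $t\in\Tor$ is $\sP_\vs(t):=[\sP(t+\ell)]_{\ell\in\Lat}\in\sA^\Lat$. The \emph{QS measure} of $\sP$ is $\Upsilon_\vs(\sP):=\sP_\vs(\lambda)$. If $\sP$ is open, its \emph{QS shift} $\Xi_\vs(\sP)$ is the closure of $\sP_\vs(\widetilde\Tor)$, where $\widetilde\Tor:=\bigcap_{\ell\in\Lat}(\sP_*-\ell)$. Since $\widetilde\Tor$ has full measure and $\sP_\vs$ is continuous at its points, $\Xi_\vs(\sP)$ is the support of $\Upsilon_\vs(\sP)$. In particular, it does not depend on the representative.

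A CA $\Phi$ acts on $\MP$ by $\Phi_\vs(\sP)(t):=\phi([\sP(t+b)]_{b\in B})$. Directly from this formula,
\[
(\Phi_\vs\sP)_\vs=\Phi\circ\sP_\vs,\qquad
(\Psi\Phi)_\vs=\Psi_\vs\Phi_\vs,\qquad
\dd(\Phi_\vs\sP,\Phi_\vs\sQ)\leq\#B\cdot\dd(\sP,\sQ).
\]
So $\Phi_\vs$ is continuous. We call $\Phi$ \emph{injective} (resp.\ \emph{constant}) $\mu$-a.e.\ if it is so on a Borel set of full $\mu$-measure.

\section{Painting the torus}\label{S:paint}

Fix an enumeration of $\Lat$. Given $y\in\sA^\Lat$ and $\delta>0$, paint the cubes $U_\delta+\ell$ in this order, using colour $y_\ell$ and never repainting a point. That is,
\[
\sP^\delta(t):=y_\ell,\qquad\text{where $\ell$ is the first element of $\Lat$ with $t\in U_\delta+\ell$.}
\]

\begin{lemma}\label{paint}
Let $\sR$ be an open partition, let $M\subset\Lat$ be finite, and suppose $y_\ell=\sR(\ell)$ for all $\ell\in\Lat\setminus M$.
\begin{itemize}
\item[\textbf{(a)}] $\sP^\delta$ is open, and its cells are finite Boolean combinations of the cubes $U_\delta+\ell$.
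\item[\textbf{(b)}] For each $\ell\in\Lat$, if $\delta$ is small enough, then $\sP^\delta\equiv y_\ell$ on $U_\delta+\ell$.
\item[\textbf{(c)}] If $\sR$ is constant on $t+U_\delta$ and $t\notin U_\delta+M$, then $\sP^\delta(t)=\sR(t)$. Hence $\sP^\delta\to\sR$ in $\MP$ as $\delta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} Finitely many of the cubes cover $\Tor$, and their boundaries are closed null sets.

\textbf{(b)} For small $\delta$, the cube $U_\delta+\ell$ misses the finitely many cubes painted before it.

\textbf{(c)} The element $\ell$ which paints $t$ lies in $t+U_\delta$ and not in $M$, so $y_\ell=\sR(\ell)=\sR(t)$. Each $t\in\sR_*\setminus M$ satisfies both hypotheses for small $\delta$, so $\sP^\delta\to\sR$ a.e.
\end{proof}

\section{Generic injectivity}\label{S:inject}

Pivato's theorem, with a set that does not depend on the CA, consists of everything below except part (c).

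\begin{thm}\label{main}
There is a dense $G_\delta$ set $\ISP\subset\MP$ with the following properties. For every CA $\Phi$, we have $\Phi_\vs(\ISP)\subseteq\ISP$, and:
\begin{itemize}
\item[\textbf{(a)}] If $\sP\in\ISP$ and $\mu=\Upsilon_\vs(\sP)$, then $\Phi$ is constant $\mu$-a.e.\ or injective $\mu$-a.e.
\item[\textbf{(b)}] If $\sP\in\ISP$ is open, then $\Phi$ is constant or injective on $\Xi_\vs(\sP)$.
\item[\textbf{(c)}] If $\Phi$ is nonconstant, there is a dense sequence of open partitions $\sP_k$ such that $\Phi$ is injective on each $\Xi_\vs(\sP_k)$, and $\ISP\cup\{\sP_1,\sP_2,\ldots\}$ is still $G_\delta$. Thus (a) and (b) hold on this larger set too.
\end{itemize}
\end{thm}

Call an open partition $\sP$ \emph{$\Phi$-decodable} if $\Psi_\vs\Phi_\vs(\sP)=\sP$ for some CA $\Psi$. In that case $\Psi\Phi$ fixes almost every trajectory, so by continuity it fixes every point of $\Xi_\vs(\sP)$. Hence $\Phi$ is injective on $\Xi_\vs(\sP)$. The theorem rests on:

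\begin{prop}\label{decode}
If $\Phi$ is a nonconstant CA, then the $\Phi$-decodable open partitions are dense in $\MP$.
\end{prop}

\begin{proof}
It suffices to approximate an open partition $\sR$. Choose $v\in\Tor$ with $v+B\subset\sR_*$ (almost every $v$ will do), and $r>0$ such that $\sR$ is constant on $v+b+U_{2r}$ for each $b\in B$. Let $\alpha:=\Phi_\vs(\sR)(v)$. Since $\Phi$ is nonconstant, there is $w\in\sA^B$ with $\phi(w)\neq\alpha$.

Take $n$ so large that the sets $f+B$, for $f\in n\Lat$, are disjoint. Let $F\subset n\Lat$ be given by (\ref{cover}) for $V:=v+U_r$. Put $M:=F+B$, and define $y\in\sA^\Lat$ by
\[
y_{f+b}:=w_b\quad(f\in F,\ b\in B),\qquad\qquad y_\ell:=\sR(\ell)\quad(\ell\notin M).
\]
Then $\Phi(y)_f\neq\alpha$ for all $f\in F$. By Lemma \ref{paint}(a,c), the partitions $\sP^\delta$ are open and converge to $\sR$. We show that they are decodable for all small $\delta<r$. Write $U:=U_\delta$, $\sP:=\sP^\delta$ and $\sQ:=\Phi_\vs(\sP)$, and define
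\begin{align*}
E&:=\{t\in\Tor\;;\ \sQ(t+f)\neq\alpha\text{ for all }f\in F\},\\
H&:=\{h\in M-M\;;\ \Phi(y)_{h+f}\neq\alpha\text{ for all }f\in F\}.
\end{align*}
The set $H$ is finite, contains $0$, and does not depend on $\delta$.

\medskip\noindent\textsc{Claim 1.} \textsl{If $\delta$ is small, then $E=U+H$.}

\smallskip\noindent\emph{Proof.}
Apply Lemma \ref{paint}(b) to the finitely many $\ell\in M-M+F+B$. This gives $\sQ\equiv\Phi(y)_{h+f}$ on $U+h+f$, for all $h\in M-M$ and $f\in F$. So $U+h$ lies in $E$ if $h\in H$, and misses $E$ for the other $h\in M-M$.

Now let $t\notin U+M-M$, and choose $f\in F$ with $t+f\in V$. For each $b\in B$, we have $t+f+b\notin U+M$ because $f+b\in M$. Also, $\sR$ is constant on $t+f+b+U\subset v+b+U_{2r}$. Lemma \ref{paint}(c) gives $\sP(t+f+b)=\sR(v+b)$. Thus $\sQ(t+f)=\alpha$, so $t\notin E$.\hfill$\Diamond$

\medskip\noindent\textsc{Claim 2.} \textsl{If $\delta$ is small, then $U=\bigcap_{h\in H}(E-h)$.}

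\smallskip\noindent\emph{Proof.}
Claim 1 gives `$\subseteq$'. For the converse, take $\delta$ so small that the cubes $U+\ell$, for $\ell\in H+H$, are disjoint, and note that $H\subseteq H+H$. Suppose $t+H\subset E$. Then $t\in E$, so $t\in U+g$ for some $g\in H$. For each $h\in H$, the point $t+h$ lies in both $U+g+h$ and $U+H$, so $g+h\in H$. Hence the finite set $H\subset\mathbb{Z}^D$ contains $0,g,2g,\ldots$, which forces $g=0$.\hfill$\Diamond$

\medskip
By Claim 2, $U$ is a finite Boolean combination of $\Lat$-translates of cells of $\sQ$. By Lemma \ref{paint}(a), so is every cell of $\sP$. In other words, $\sP(t)=\psi([\sQ(t+c)]_{c\in C})$ for some finite $C\subset\Lat$ and some $\psi:\sA^C\to\sA$. The CA $\Psi$ with local map $\psi$ satisfies $\Psi_\vs(\sQ)=\sP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each CA $\Phi$ and each finite $N\subset\Lat$, define
\begin{align*}
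\mathcal{I}_\Phi&:=\{\sP\;;\ \inf\nolimits_\Psi\dd(\Psi_\vs\Phi_\vs\sP,\sP)=0\},\quad\text{where $\Psi$ ranges over all CA},\\
\mathcal{C}_\Phi&:=\{\sP\;;\ \Phi_\vs\sP\text{ is trivial}\},\\
\mathcal{W}_N&:=\{\sP\;;\ \lambda\{t\;;\ \sP\text{ is constant on }t+N\}>0\}.
\end{align*}
Let $\ISP:=\bigcap_\Phi(\mathcal{I}_\Phi\cup\mathcal{C}_\Phi)\ \cap\ \bigcap_N\mathcal{W}_N$. This is a countable intersection.

\smallskip
\emph{Dense $G_\delta$:} The set $\mathcal{I}_\Phi=\bigcap_k\bigcup_\Psi\{\sP\,;\ \dd(\Psi_\vs\Phi_\vs\sP,\sP)<1/k\}$ is $G_\delta$, and $\mathcal{C}_\Phi$ is closed, so their union is $G_\delta$. The union is dense by Proposition \ref{decode} if $\Phi$ is nonconstant, and is all of $\MP$ otherwise. The set $\mathcal{W}_N$ is open, because the measure defining it is Lipschitz in $\sP$. It is dense by Lemma \ref{paint}(b,c), with $M=N$ and $y$ constant on $N$. Now apply Baire's theorem.

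\smallskip
\emph{Invariance:} Let $\sP\in\ISP$, let $\Theta$ be a CA with neighbourhood $B$, and let $\sQ:=\Theta_\vs\sP$. Then $\sQ\in\mathcal{W}_N$ because $\sP\in\mathcal{W}_{N+B}$. Let $\Phi$ be any CA. If $\sP\in\mathcal{C}_{\Phi\Theta}$, then $\sQ\in\mathcal{C}_\Phi$. Otherwise $\sP\in\mathcal{I}_{\Phi\Theta}$, so $(\Psi_n)_\vs\Phi_\vs\sQ\to\sP$ for some CA $\Psi_n$. Applying $\Theta_\vs$ gives $(\Theta\Psi_n)_\vs\Phi_\vs\sQ\to\sQ$, so $\sQ\in\mathcal{I}_\Phi$.

\smallskip
\textbf{(a)} If $\sP\in\mathcal{C}_\Phi$, then $\Phi$ is constant $\mu$-a.e. If $\sP\in\mathcal{I}_\Phi$, choose CA $\Psi_n$ such that, for every $\ell\in\Lat$,
\[
\mu\{x\;;\ (\Psi_n\Phi x)_\ell\neq x_\ell\}\ =\ \lambda[(\Psi_n)_\vs\Phi_\vs\sP\neq\sP]\ <\ 2^{-n}.
\]
By Borel--Cantelli, the Borel set $\{x\,;\ \Psi_n(\Phi x)\to x\}$ has full measure. On this set, $\Phi x$ determines $x$.

\smallskip
\textbf{(b)} A nontrivial open partition takes two different constant values on two nonempty open sets. By (\ref{cover}), there is a finite $N$ such that every $t+N$ meets both sets, so the partition is not in $\mathcal{W}_N$. Hence an open $\sP\in\ISP$ is trivial, and $\Xi_\vs(\sP)$ is a single point.

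\smallskip
\textbf{(c)} Write $\ISP=\bigcap_k\mathcal{O}_k$, where the $\mathcal{O}_k$ are open, dense and decreasing. Let $\{\mathcal{V}_k\}$ be a countable base of nonempty open sets for $\MP$. Proposition \ref{decode} provides a $\Phi$-decodable $\sP_k\in\mathcal{O}_k\cap\mathcal{V}_k$. This sequence is dense, and
\[
\ISP\cup\{\sP_1,\sP_2,\ldots\}\ =\ \bigcap_k\bigl(\mathcal{O}_k\cup\{\sP_1,\ldots,\sP_{k-1}\}\bigr)
\]
is $G_\delta$.
\end{proof}

\section{Comparison with the original statement}\label{S:scope}

Call a partition \emph{simple} if no nonzero rotation fixes it. The set constructed in \cite{Pivato} is
\[
\mathcal{G}_\Phi:=\{\sP\;;\ \Phi_\vs^n\sP\text{ is simple or trivial for all }n\geq1\}.
\]

\sss{The inclusion}
Theorem 6.1 of \cite{Pivato} reads $\ISP\subseteq\Phi_\vs(\ISP)$. No dense set has this property when $\Phi$ is constant, since $\Phi_\vs(\MP)$ is then one point. The definition of $\mathcal{G}_\Phi$ gives $\Phi_\vs(\mathcal{G}_\Phi)\subseteq\mathcal{G}_\Phi$, and this is the inclusion proved in Theorem \ref{main}.

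\sss{Open partitions}
The next example shows that (b) fails for $\mathcal{G}_\Phi$.

\begin{example}
Let $D=K=1$ and $\sA=\{0,1,2\}$, and let $\Phi$ change every $2$ into a $1$. Choose $0<\beta<\gamma<1$ such that $0,\beta,\gamma$ are pairwise incongruent modulo $\Lat$. Let $\sP$ take the values $0,1,2$ on $(0,\beta)$, $(\beta,\gamma)$, $(\gamma,1)$ respectively. Then $\sP$ is simple, and so is the two-arc partition $\Phi_\vs^n\sP$ for each $n\geq1$. Thus $\sP\in\mathcal{G}_\Phi$, and $\Phi$ is not constant on $\Xi_\vs(\sP)$.

Let $t\in\widetilde\Tor$ tend to $\gamma$ from the left and from the right. Then $\sP_\vs(t)$ tends to two points $x^-,x^+\in\Xi_\vs(\sP)$. They agree at every $\ell\neq0$, because $\gamma+\ell$ is not an endpoint, while $x^-_0=1$ and $x^+_0=2$. Hence $\Phi(x^-)=\Phi(x^+)$, so $\Phi$ is not injective on $\Xi_\vs(\sP)$.\hfill$\diamondsuit$
\end{example}

This also contradicts \cite[Proposition 6.2(b)]{Pivato}, whose proof overlooks pairs of sequences lying over the same point of $\Tor$. The same failure occurs for every partition into finitely many arcs which has pairwise incongruent endpoints, uses the letter $0$, and has a $1$-arc next to a $2$-arc. Such partitions are dense. So, for this $\Phi$, any set satisfying (b) must omit a dense family of open partitions, while Theorem \ref{main}(c) shows that it can still contain another dense family.

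\medskip\noindent\textsc{Question:}
We do not claim that the enlarged set in Theorem \ref{main}(c) is $\Phi_\vs$-invariant. For every CA $\Phi$, is there an invariant $G_\delta$ set which satisfies (a) and (b) and in addition contains a dense set of open partitions?

\begin{thebibliography}{99}

\bibitem{BSJ} M. Baake, M. Schlottmann and P. D. Jarvis. Quasiperiodic tilings with tenfold symmetry and equivalence with respect to local derivability. \emph{J. Phys. A} 24 (1991), 4637--4654.

\bibitem{BR} R. Burton and A. Rothstein. \emph{Isomorphism theorems in ergodic theory}. Technical report, Oregon State University, 1977.

\bibitem{Durand} F. Durand. Linearly recurrent subshifts have a finite number of non-periodic subshift factors. \emph{Ergodic Theory Dynam. Systems} 20 (2000), 1061--1078.

\bibitem{Hedlund} G. A. Hedlund. Endomorphisms and automorphisms of the shift dynamical system. \emph{Math. Systems Theory} 3 (1969), 320--375.

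\bibitem{HofKnill} A. Hof and O. Knill. Cellular automata with almost periodic initial conditions. \emph{Nonlinearity} 8 (1995), 477--491.

\bibitem{Krieger} W. Krieger. On the subsystems of topological Markov chains. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

\bibitem{KupsaStarosta} M. Kupsa and \v{S}. Starosta. On the partitions with Sturmian-like refinements. arXiv:1303.3387.

\bibitem{MacDonald} S. MacDonald. Encoding subshifts through sliding block codes. arXiv:2210.08150.

\bibitem{Pivato} M. Pivato. Cellular automata vs.\ quasisturmian shifts. \emph{Ergodic Theory Dynam. Systems} 25 (2005). All references are to the version arXiv:math/0503502.

\bibitem{Weiss} B. Weiss. Some generic properties of processes. arXiv:2507.21620.

\end{thebibliography}

\end{document}
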